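\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\mathrm d}
\newcommand{\e}{\varepsilon}
\newcommand{\al}{\alpha}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\fc}{\mathfrak c}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\be}{\mathbf e}
\newcommand{\wt}{\widetilde}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\av}[1]{\langle #1\rangle}
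\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Separable covariance matrices with arbitrarily many spikes]
{Separable covariance matrices with arbitrarily many spikes:
rigidity without regularity assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the separable covariance matrix $A^{1/2}XBX^*A^{1/2}$ for arbitrary
positive definite $A$ and $B$. If the entries of $X$ have four moments, then the
eigenvalue counting function agrees with its deterministic equivalent up to
$n^\e$, uniformly in $A$, $B$ and the energy. For entries of bounded support, we
show that every eigenvalue lies within an explicit distance of its classical
location. One formula for this distance gives the optimal scales in the bulk, at
edges, at cusps and for outliers. We also prove an anisotropic local law and
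eigenvector estimates in the same generality. As a consequence, the outlier
theorem of Ding and Yang for a fixed number of bounded spikes extends to as many
as $cn$ spikes of arbitrary sizes, with the sharp dependence on their number.
\end{abstract}

\subjclass[2020]{Primary 60B20; secondary 62H25}
\keywords{Separable covariance matrices, spikes, BBP transition, rigidity,
local laws}
\maketitle

\section{Introduction}

Data indexed by location and time, or by receiver and transmitter, are often
modelled by a $p\times n$ matrix
\begin{equation}\label{Y}
Y=A^{1/2}XB^{1/2}.
\end{equation}
The entries of $X$ are independent with variance $n^{-1}$, and the deterministic
matrices $A$ and $B$ describe the correlations between rows and between columns.
Principal component analysis of such data rests on the eigenvalues and
eigenvectors of the \emph{separable covariance matrix} $\mathcal Q=YY^*$.

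The global spectrum of $\mathcal Q$ is described by a pair of self-consistent
equations \cite{PS,CH}. Local results have been proved under regularity
assumptions on their solution. For $B=I$, Knowles and Yin \cite{KY17} proved the
anisotropic local law on regular spectral domains; it was recently extended to
dependent coordinates in \cite{FMPW,MM}. Yang \cite{Yang} treated general $A,B$
near a regular edge, and reached the optimal scale when the third moments vanish
or one of $A,B$ is diagonal. Wang and Qin \cite{WQ} removed that last
restriction. For Wigner-type and correlated matrices, rigidity at edges and
cusps is known when the solution of the Dyson equation is bounded
\cite{AEKS,EKS,EHR}.

Spikes violate these assumptions, and are usually treated afterwards as a
perturbation of fixed rank. Following \cite{Joh,BBP}, sharp bounds on outliers
were obtained in this way in \cite{KY13,BKYY}. Ding and Yang \cite{DY} obtained
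them for separable matrices with spikes in both $A$ and $B$, and Wang and Qin
\cite{WQ} found the limiting law of the supercritical outliers. Both papers
assume a fixed number of bounded spikes over a regular edge. Perturbations of
growing rank and divergent spikes have been studied for other models, see
\cite{Pec,Hua,CHP}. The universality bounds of \cite{BvH} and the exact
separation theorem of \cite{BS} need little structure, but do not reach the
scale on which the eigenvalues fluctuate.

In this paper we drop the division of $A$ and $B$ into a bulk and spikes. We
compare $\mathcal Q$ with the deterministic equivalent of the whole model, and
show that no hypothesis on $A$ or $B$ is needed. Our contributions are as
follows.
\begin{itemize}
\item Under a fourth moment bound, the Kolmogorov distance between the
empirical spectral distribution and its deterministic equivalent is at most
$n^\e/p$, uniformly over all $A$ and $B$ (Theorem \ref{thm:count}). The exponent
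four cannot be lowered. For Wigner matrices under a fourth moment bound, see
\cite{GNT}.
\item Every eigenvalue is rigid on an explicit scale, whether it belongs to the
bulk, is an isolated outlier, or lies in a cluster of outliers of any size
(Theorem \ref{thm:rigid}).
\item With $k\le cn$ spikes of arbitrary sizes, the errors $n^{-1/2}$ and
$n^{-2/3}$ of \cite[Theorem 3.6]{DY} become $(k/n)^{1/2}$ and $(k/n)^{2/3}$, and
these are sharp (Theorem \ref{thm:spike}). For heavy-tailed entries the result
improves on \cite{DY} even when $k$ is fixed.
\item The anisotropic local law, delocalization bounds and estimates on
spectral projections hold for all $A$ and $B$ (Theorem \ref{thm:vec}).
\end{itemize}

Section \ref{sec:model} defines the model. Section \ref{sec:main} states the
results and describes the method. The proofs are in Appendices
\ref{sec:tools}--\ref{sec:vec}.

\section{Definition of the model}\label{sec:model}

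\subsection{The model}
Fix a small constant $\tau>0$. The following assumption is in force throughout.

\begin{assumption}\label{ass:X}
We have $p\le n/\tau$. The matrices $A$ and $B$ are real, symmetric and positive
definite. The entries of $X$ are real and independent, and
\begin{equation}\label{moments}
|\E x_{i\mu}|\le n^{-2},\qquad |\E x_{i\mu}^2-n^{-1}|\le n^{-2},\qquad
\E x_{i\mu}^4\le \tau^{-1}n^{-2}.
\end{equation}
\end{assumption}

We say that $X$ \emph{has support} $\phi\in[n^{-1/2},1]$ if
$\max|x_{i\mu}|\le\phi$. The slack in \eqref{moments} allows truncation, as in
\cite[Corollary 3.19]{DY}. Centred entries of variance $n^{-1}$ with
$\E|\sqrt n x_{i\mu}|^a\le C$ for some $a>4$ can be truncated at
$\phi=n^{2/a-1/2+\e}$ with probability $1-o(1)$. If all moments are bounded, they
can be truncated at $\phi=n^{-1/2+\e}$ with high probability.

An event holds \emph{with high probability} if, for each $D$, it fails with
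probability at most $n^{-D}$ once $n$ is large. We write $\xi\prec\zeta$ if, for
each $\e>0$, $|\xi|\le n^\e\zeta$ with high probability. All such statements, and
all constants, are uniform in $A$, $B$ and the other parameters, apart from
$\tau$ and fixed exponents. We write $a\sim b$ if $ca\le b\le Ca$.

\subsection{Resolvents and limiting laws}
Let $s_1\ge s_2\ge\cdots$ be the singular values of $Y$ and
$\boldsymbol\xi_1,\boldsymbol\xi_2,\dots$ its left singular vectors. The
eigenvalues of $\mathcal Q$ are $\lambda_i=s_i^2$. For $w=E+\ii\eta\in\C_+$, put
\[
\mathcal H=\begin{pmatrix}0&Y\\Y^*&0\end{pmatrix},\qquad
\mathcal G(w)=(\mathcal H-w)^{-1}.
\]
Let $(m_1,m_2)\in\C_+^2$ be the unique solution of
\begin{equation}\label{dyson0}
m_1=-\frac1n\tr A(w+m_2A)^{-1},\qquad m_2=-\frac1n\tr B(w+m_1B)^{-1},
\end{equation}
and put $\Pi(w)=-\big[(w+m_2A)^{-1}\oplus(w+m_1B)^{-1}\big]$. Then $\tr\Pi$ is the
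Stieltjes transform of a symmetric measure $\nu$ of mass $p+n$. For a real unit
vector $\bv$, $\Pi_{\bv\bv}=\av{\bv,\Pi\bv}$ is the Stieltjes transform of a
probability measure $\nu_\bv\le\nu$. For $E\in\R$ and $i\le p\wedge n$ define
\begin{gather*}
N(E)=\#\{\text{eigenvalues of $\mathcal H$ in $(E,\infty)$}\},\qquad
N_c(E)=\nu((E,\infty)),\\
\gamma_i=\inf\{E\ge0:N_c(E)\le i-\tfrac12\}.
\end{gather*}
In the notation of \cite{DY}, $m_\al(w)=w\,m_{\al c}(w^2)$, and for $E>0$ we have
$N_c(E)=p\,\rho_c((E^2,\infty))$, where $\rho_c$ is the deterministic equivalent
of the empirical spectral distribution of $\mathcal Q$.

\subsection{Spikes}
This subsection is needed only for Theorem \ref{thm:spike}. Let $\lambda_+$ be the
right endpoint of the support of $\rho_c$, and put $u_\al(z)=-m_{\al c}(z)$ for
$z\ge\lambda_+$. These functions are positive and decreasing. The hypothesis of
\cite{DY} on the unspiked model is the following.

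\begin{assumption}\label{ass:reg}
We have $p\ge\tau n$ and $\|A\|,\|B\|\le\tau^{-1}$. At least a fraction $\tau$ of
the eigenvalues of each of $A,B$ exceed $\tau$. Moreover
$u_2(\lambda_+)\|A\|\le1-\tau$ and $u_1(\lambda_+)\|B\|\le1-\tau$.
\end{assumption}

Let $\wt A$ be obtained from $A$ by increasing $r$ eigenvalues, with eigenvectors
$\bv^a_1,\dots,\bv^a_r$, to arbitrary values. Let $\wt B$ be obtained from $B$ in
the same way, with eigenvectors $\bv^b_1,\dots,\bv^b_s$. The new eigenvalues are
the \emph{spikes}, and their number $k=r+s$ may depend on $n$. The eigenvalues of
$\wt A^{1/2}X\wt BX^*\wt A^{1/2}$ are denoted by
$\wt\lambda_1\ge\wt\lambda_2\ge\cdots$.

The \emph{location} of a spike $\wt\sigma$ of $\wt A$ is the solution
$\theta>\lambda_+$ of $\wt\sigma u_2(\theta)=1$ if $\wt\sigma u_2(\lambda_+)>1$, and
is $\lambda_+$ otherwise. For a spike of $\wt B$ we use $u_1$ instead. We order the
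locations as $\theta_1\ge\dots\ge\theta_k$, and put $\theta_i=\lambda_+$ for $i>k$.

\section{Main results}\label{sec:main}

\subsection{Eigenvalue statistics}
The first result needs nothing beyond Assumption \ref{ass:X}.

\begin{theorem}\label{thm:count}
Uniformly over all $A$ and $B$,
\[
\sup_{E\in\R}|N(E)-N_c(E)|\prec1 .
\]
\end{theorem}

\begin{remark}
The fourth moment cannot be replaced by a lower one. Take $A=B=I$, $p=n$, and
i.i.d.\ symmetric entries with $\mathbb P(|\sqrt nx_{11}|>t)\sim t^{-a}$,
$2<a<4$. About $n^{2-a/2}$ entries exceed $10$ in modulus. For small $c>0$, choose
$n^c$ of them in distinct rows and columns. The submatrix they span is diagonal
up to an error of norm $o(1)$. Hence $N(9)\ge n^c$, whereas $N_c(9)=0$.
\end{remark}

Theorem \ref{thm:count} does not locate an isolated eigenvalue. To state a result
that does, we multiply $A$ and $B$ by constants so that $\|A\|,\|B\|\le1$; this only
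rescales the singular values. For $w=E+\ii\eta$ define
\begin{gather*}
\varrho(w)=\eta+\min\{\im m_1,\im m_2\},\qquad
\Omega(w)=\max_{i,\mu}\big(A|w+m_2A|^{-1}\big)_{ii}
\big(B|w+m_1B|^{-1}\big)_{\mu\mu},\\
\mathbf S_\e=\big\{w\in\C_+:\ n\eta\varrho(w)\ge n^\e,\ \
\phi^2\,\Omega(w)\le n^{-\e}\big\}.
\end{gather*}
We always have $\Omega\le\varrho^{-2}$.

\begin{theorem}\label{thm:rigid}
Let $\|A\|,\|B\|\le1$, let $X$ have support $\phi$, and fix $\e>0$. If
$i\le p\wedge n$ and $\gamma_i+\ii\eta\in\mathbf S_\e$, then with high probability
\[
|s_i-\gamma_i|\le\eta .
\]
In particular, taking $\eta=n^\e\phi$ and undoing the normalization, for all $A,B$
we have
\[
\max_i|s_i-\gamma_i|\prec\phi\sqrt{\|A\|\|B\|}.
\]
\end{theorem}

\begin{example}
Suppose all moments of $\sqrt nx_{i\mu}$ are bounded. The first condition in
$\mathbf S_\e$ gives $\varrho^2\ge n^{\e-1}$, so after truncation it implies the
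second one with $\e/2$. Thus, with high probability and for all $i$,
\[
|s_i-\gamma_i|\le\eta_i,\qquad\text{where}\quad
n\eta_i\,\varrho(\gamma_i+\ii\eta_i)=n^\e .
\]
Up to $n^\e$, this gives $n^{-1}$ in the bulk ($\varrho\sim1$), $n^{-2/3}$ at a
square-root edge ($\varrho\sim\eta^{1/2}$), $n^{-3/4}$ at a cusp
($\varrho\sim\eta^{1/3}$), and $n^{-1/2}$ for an isolated outlier ($\varrho\ge\eta$).
These are the known scales of fluctuation. The theorem also covers every
intermediate configuration.
\end{example}

We next turn to the spiked model. Put $q_a=\max_l\sum_{j\le r}\bv_j^a(l)^2$ and
$q_b=\max_l\sum_{j\le s}\bv_j^b(l)^2$; both lie in $[0,1]$. For fixed $\e>0$, let
\[
d_i=\frac{k+i+n^\e}{n},\qquad
\varphi=n^\e\big(\phi\sqrt{q_aq_b}+\phi^2(q_a+q_b)\big),\qquad
\kappa_i=1-\frac{\lambda_+}{\theta_i}.
\]
Let $\chi_i=1$ if $rs=0$, and $\chi_i=(\theta_i/\lambda_+)^{1/2}$ otherwise. Define
\[
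\mathcal E_i=\chi_i\Big(d_i^{1/2}\kappa_i^{1/4}+d_i^{2/3}
+\varphi\,\kappa_i^{1/2}+\varphi^2\Big).
\]

\begin{theorem}\label{thm:spike}
Suppose that Assumption \ref{ass:reg} holds and $X$ has support $\phi\le n^{-\tau}$.
There are constants $c,C>0$, depending only on $\tau$, such that for any number of
spikes of any sizes, and every $i$ with $\mathcal E_i\le c$, with high probability
\[
|\wt\lambda_i-\theta_i|\le C\theta_i\,\mathcal E_i .
\]
\end{theorem}

\begin{remark}
Let $k$ and $i$ be fixed and the spikes bounded. The quantity $\Delta$ of
\cite{DY} satisfies $\Delta^4\sim\kappa_i$, so Theorem \ref{thm:spike} gives
\[
|\wt\lambda_i-\theta_i|\prec n^{-1/2}\Delta+\phi\Delta^2+n^{-2/3}+\phi^2 .
\]
This is \cite[Theorem 3.6]{DY}. If only one of the two matrices has spikes, our
bound replaces $\phi$ by $\phi^2$. If the spiked eigenvectors are spread out, say
$q_a,q_b\le n^{-1/2}$, the terms containing $\phi$ disappear.
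\end{remark}

\begin{remark}
The dependence on $k$ is sharp. Take Gaussian $X$, $A=B=I$, and $k$ equal spikes
$\wt\sigma\to\infty$ in $\wt A$. Then $\wt\lambda_1/\theta_1$ tends to the largest
eigenvalue of a $k\times k$ Wishart matrix, which for large $k$ exceeds $1$ by
about $2\sqrt{k/n}$. If the spikes are no larger than the original eigenvalues,
then $\theta_k-\wt\lambda_k\sim(k/n)^{2/3}$ for $n^\e\le k\le cn$, by Theorem
\ref{thm:count}. Nor can the factor $\chi_i$ be dropped. If $\wt A$ and $\wt B$
both have a spike $\wt\sigma$ in the first coordinate direction, then
$\theta_1\sim\wt\sigma$ while $\wt\lambda_1\ge\wt\sigma^2x_{11}^2$.
\end{remark}

\subsection{Eigenvector statistics}
Put $\Psi(w)=(n\eta\varrho(w))^{-1/2}+\phi/\varrho(w)$, and regard $\R^p$ as a subspace
of $\R^{p+n}$.

\begin{theorem}\label{thm:vec}
Let $\|A\|,\|B\|\le1$, let $X$ have support $\phi$, and fix $\e>0$.
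\begin{enumerate}
\item[(i)] If $\Psi(w)\le n^{-\e}$, then for deterministic $\bu,\bv\in\R^{p+n}$,
\[
|\av{\bu,(\mathcal G(w)-\Pi(w))\bv}|\prec
\Psi(w)\sqrt{\im\Pi_{\bu\bu}(w)\,\im\Pi_{\bv\bv}(w)} .
\]
\item[(ii)] If $\Psi(\gamma_i+\ii\eta)\le n^{-\e}$, then for a deterministic unit
vector $\bv\in\R^p$, with high probability
$\av{\bv,\boldsymbol\xi_i}^2\le C\eta\im\Pi_{\bv\bv}(\gamma_i+\ii\eta)$.
\item[(iii)] If $0<E\le n$ and $\Psi(E+\ii y)\le n^{-\e}$ for all $y\ge\eta$, then for
such $\bv$,
\[
\Big|\sum_{s_i>E}\av{\bv,\boldsymbol\xi_i}^2-2\nu_\bv((E,\infty))\Big|
\prec\eta\im\Pi_{\bv\bv}(E+\ii\eta)
+\int_\eta^\infty(\Psi\im\Pi_{\bv\bv})(E+\ii y)\,\dd y .
\]
For every $E\in(0,n]$ outside the support of $\nu$, the left side is
$\prec\phi/\operatorname{dist}(E,\operatorname{supp}\nu)$.
\end{enumerate}
\end{theorem}

The same statements hold for the right singular vectors. By (iii), the projection
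onto a well separated group of outliers is deterministic up to $\phi$ in every
direction. This is the rate of \cite[Theorem 3.10]{DY}, now for a group of any
size.

\begin{remark}
We do not extend the eigenvalue sticking theorem of \cite{DY}. For finitely many
outliers that nearly coincide, the eigenvector bounds of \cite{DY} are finer than
Theorem \ref{thm:vec}. Also, Theorem \ref{thm:rigid} measures errors in units of
$\sqrt{\|A\|\|B\|}$, and need not be sharp for eigenvalues far below that size.
Theorems \ref{thm:count} and \ref{thm:spike} do not have this limitation.
\end{remark}

\subsection{Strategy for the proof}
We replace $X$ by $\sqrt tX$, $0\le t\le1$, and move the spectral parameter so that
the deterministic equivalent $M$ stays constant. This is the method of
characteristics \cite{HL,vSW}; block characteristics for covariance matrices appear
in \cite{MM}. Huang and Landon \cite{HL} used the method to prove a local law for
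Dyson Brownian motion with general initial data. For non-Gaussian entries it is
usually alternated with a comparison step, in the zigzag scheme of \cite{CES,EHR}.
We instead apply the cumulant expansion \cite{LP,HKR} directly along the
characteristic, with a smooth cutoff in place of a stopping time.

The reason that no regularity is needed is that, after a rescaling, the Dyson
equation always gives $\|M\|_\HS^2\le2n$. This bound controls every term of the
expansion, although $\|M\|$ may be almost as large as $\sqrt n$. Truncating each entry
at a level adapted to $M$ removes only $n^\e$ entries, which is why four moments
suffice.

Sylvester's law of inertia then lets us count eigenvalues with a regularization of
our choice, and this gives Theorem \ref{thm:count}. Where $\nu$ has little mass, we
show that the smoothed counting function is accurate up to $o(1)$. Since $N$ is
integer valued, this gives Theorem \ref{thm:rigid}. It is related to the band
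rigidity of \cite{AEKS}, but needs no information on the shape of $\nu$.

\appendix

\section{Basic tools}\label{sec:tools}

Let $P_1,P_2$ be the projections of $\R^{p+n}$ onto the first $p$ and the last $n$
coordinates. These coordinates are indexed by $i$ and $\mu$ respectively, and
$a,b$ denote indices of either kind. For $\al\in\{1,2\}$ put $\bar\al=3-\al$, and
\[
\av T_\al=\tfrac1n\tr P_\al T,\qquad \cS[T]=\av T_2P_1+\av T_1P_2,\qquad
\Sigma=A\oplus B,\qquad H=\begin{pmatrix}0&X\\X^*&0\end{pmatrix}.
\]
Fix real orthonormal eigenbases of $A$ and $B$. Call a matrix
\emph{$\Sigma$-diagonal} if it is diagonal in their union. Let $\mathbb L$ be the set
of $\Sigma$-diagonal matrices $\Lambda$ with $\im\Lambda>0$. For
$\Lambda\in\mathbb L$, put $G=G(\Lambda)=(H-\Lambda)^{-1}$. By
\cite[Theorem 2.1]{HRS}, the equation
\begin{equation}\label{dyson}
-M^{-1}=\Lambda+\cS[M]
\end{equation}
has exactly one solution $M=M(\Lambda)$ with $\im M>0$. It is $\Sigma$-diagonal. We
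write $m_\al=\av M_\al$ and $y_\al=\im m_\al$. For $\Lambda=w\Sigma^{-1}$ this agrees
with \eqref{dyson0}, and
\begin{equation}\label{conj}
\mathcal G(w)=\Sigma^{-1/2}G\Sigma^{-1/2},\qquad \Pi(w)=\Sigma^{-1/2}M\Sigma^{-1/2}.
\end{equation}
Both $G$ and $M$ are complex symmetric, and they satisfy the Ward identities
\begin{equation}\label{ward}
\im G=G^*(\im\Lambda)G=G(\im\Lambda)G^*,\qquad
\im M=M^*(\im\Lambda+\cS[\im M])M .
\end{equation}

The second identity gives $\av{M^*M}_\al\,y_{\bar\al}<y_\al$, so
$\av{M^*M}_1\av{M^*M}_2<1$. In particular $\av{M^2}_1\av{M^2}_2\ne1$, and $M$ is
holomorphic in $\Lambda$ by the implicit function theorem. The Cauchy--Schwarz
inequality gives $|m_1m_2|\le C$. By \eqref{dyson},
$\av{\Lambda M}_\al=-\av I_\al-m_1m_2$ and $\|(\im\Lambda)M\|\le1$. Taking imaginary
parts, we get
\begin{equation}\label{ybound}
|\av{(\re\Lambda)\im M}_\al|\le C .
\end{equation}

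Using the principal branch of the logarithm, define
\[
\mathcal F(\Lambda)=\tr\log(\Lambda+\cS[M])+nm_1m_2,\qquad
L(\Lambda)=\im\big[\tr\log(\Lambda-H)-\mathcal F(\Lambda)\big].
\]
By \eqref{dyson}, $\dd\mathcal F=-\tr M\,\dd\Lambda$. Let $D$ and $V>0$ be real and
$\Sigma$-diagonal. Then $\zeta\mapsto\tr VG(D+\zeta V)$ is the Stieltjes transform of
the eigenvalue counting measure $\hat\nu_{D,V}$ of $V^{-1/2}(H-D)V^{-1/2}$. The
function $\zeta\mapsto\tr VM(D+\zeta V)$ maps $\C_+$ to itself and is asymptotic to
$-(p+n)/\zeta$ at $\ii\infty$. It is therefore the Stieltjes transform of a measure
$\nu_{D,V}$ of mass $p+n$. We have $\nu=\nu_{0,\Sigma^{-1}}$. This measure is
symmetric, because $M(-\bar\Lambda)=-\overline{M(\Lambda)}$ by uniqueness. Comparing
derivatives in $\zeta$ and limits at $\ii\infty$, we obtain
\begin{equation}\label{arg}
\begin{split}
\im\mathcal F(D+\zeta V)&=\int\arg(\zeta-x)\,\nu_{D,V}(\dd x),\\
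L(D+\zeta V)&=\int\arg(\zeta-x)\,(\hat\nu_{D,V}-\nu_{D,V})(\dd x).
\end{split}
\end{equation}

\begin{lemma}[Law of inertia]\label{lem:inertia}
Let $E>0$ and $D=E\Sigma^{-1}$. For every $V$ as above, $\nu_{D,V}$ has no atom at $0$,
and
\[
\hat\nu_{D,V}((0,\infty))=N(E),\qquad \nu_{D,V}((0,\infty))=N_c(E).
\]
\end{lemma}

\begin{proof}
The first identity is Sylvester's law. In the rest of this proof, constants may
depend on $n$, $D$ and $V$. By \eqref{ybound}, $y_\al$ is bounded on
$\{\re\Lambda=D\}$. Hence $\nu_{D,V}$ has no atom at $0$, and by \eqref{arg},
\[
\pi\,\nu_{D,V}((0,\infty))=\lim_{\eta\downarrow0}\im\mathcal F(D+\ii\eta V).
\]
On the segment from $D+\ii\eta V$ to $D+\ii\eta\Sigma^{-1}$, \eqref{ward} gives
$\|M\|_\HS=O(\eta^{-1/2})$. So $\mathcal F$ changes by $O(\eta^{1/2})$ along this
segment, and the limit does not depend on $V$. For $V=\Sigma^{-1}$ it is $\pi N_c(E)$.
\end{proof}

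We use two more elementary facts. First, for $x\in\R$ and $\eta>0$,
\begin{equation}\label{step}
\Big|\pi\mathbf 1(x>0)-\arg(\ii\eta-x)-\re\frac{\eta}{x-\ii\eta}\Big|
\le C\im\frac{\eta}{x-\ii\eta}.
\end{equation}
Second, let $f:\C_+\to\C_+$ be holomorphic. By the Schwarz--Pick lemma,
\begin{equation}\label{pick}
\text{$\log\im f$ and $\log|f|$ are $1$-Lipschitz for the metric $|\dd w|/\im w$.}
\end{equation}
This applies to $m_\al(w)$ and to each eigenvalue of $M(w\Sigma^{-1})$. So $\log\varrho$
is $1$-Lipschitz and $\log\Omega$ is $2$-Lipschitz.

\section{Local law}\label{sec:local}

Let $\Lambda\in\mathbb L$, and let $\eta_1,\eta_2>0$ satisfy
$\im\Lambda\ge\eta_1P_1+\eta_2P_2$. With $|M|=(M^*M)^{1/2}$, define
\begin{gather*}
\rho_\al=y_\al+\eta_{\bar\al},\qquad \rho=\sqrt{\rho_1\rho_2},\qquad
\cN=n\min_\al\eta_\al\rho_\al,\\
\Omega=\max_{i,\mu}|M|_{ii}|M|_{\mu\mu},\qquad
\dot m_\al=\partial_\zeta m_\al(\Lambda+\zeta\im\Lambda)\big|_{\zeta=0}.
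\end{gather*}

\begin{proposition}\label{prop:local}
Fix $\e>0$ and suppose $\cN\ge n^\e$. The following hold uniformly in
$\Lambda,\eta_1,\eta_2$.
\begin{enumerate}
\item[(i)] We have $|\av{G-M}_\al|\prec\rho_\al/\cN$ and $|L(\Lambda)|\prec1$.
\item[(ii)] If $X$ has support $\phi\le n^{-\e}\rho$, then for real deterministic
$\bu,\bv$,
\[
|(G-M)_{\bu\bv}|\prec\big(\cN^{-1/2}+\phi/\rho\big)
\sqrt{\im M_{\bu\bu}\,\im M_{\bv\bv}} .
\]
\item[(iii)] Suppose $X$ has support $\phi$, $\phi^2\Omega\le n^{-\e}$, and
$|y_\al-\dot m_\al|\le n^{-\e}\rho_\al$ for $\al=1,2$. Then
$|L(\Lambda)|\le n^{-\e/100}$ with high probability.
\end{enumerate}
\end{proposition}

\subsection{Normalization, truncation and the flow}
Let $U=\lambda^{1/2}P_1+\lambda^{-1/2}P_2$ with $\lambda>0$, so that $UHU=H$. Replace
$(\Lambda,\eta_1,\eta_2)$ by $(U\Lambda U,\lambda\eta_1,\eta_2/\lambda)$. Then $G$ and
$M$ become $U^{-1}GU^{-1}$ and $U^{-1}MU^{-1}$, and $(\rho_1,\rho_2)$ becomes
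$(\rho_1/\lambda,\lambda\rho_2)$. The quantities $\rho,\cN,\Omega,L$ are unchanged. So
the proposition is invariant, and we may assume $\rho_1=\rho_2=\rho$.

Put $\eta_*=\eta_1\wedge\eta_2$. Then $\cN=n\rho\eta_*$ and $\max_\al y_\al=\rho-\eta_*$.
Since $\im(\Lambda+\cS[M])\ge\rho$, we have $\|M\|\le1/\rho$ and $\im M\ge\rho M^*M$. It
follows that $\rho^2\le C+\rho\eta_*$, and hence $\rho/\eta_*=n\rho^2/\cN\le Cn$. Also
$\rho\ge n^{-1/2}$. The weights $\omega_a=|M|_{aa}$ therefore satisfy
\begin{equation}\label{weights}
|M_{ab}|\le\sqrt{\omega_a\omega_b},\qquad \omega_a\le\rho^{-1}\le\sqrt n,\qquad
\sum_i\omega_i^2\le n,\qquad\sum_\mu\omega_\mu^2\le n .
\end{equation}
For a pair $e=(i,\mu)$, put $\omega_e=\sqrt{\omega_i\omega_\mu}$. Then
$\sum_e\omega_e^4\le n^2$.

Fix $0<\delta\le\e/100$ and put $K=n^{5\delta}$. In part (i), put
$\ell_e=n^{-\delta}/\omega_e$ and replace $x_e$ by $x_e\mathbf 1(|x_e|\le\ell_e)$; we undo
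this later. In parts (ii) and (iii), put $\ell_e=\phi$ and leave $X$ unchanged. In all
cases $|x_e|\le\ell_e$ and $\ell_e\omega_e\le n^{-\delta}$. By \eqref{moments}, the
cumulants $\fc_j(e)$ of $x_e$ satisfy
\begin{equation}\label{cumulants}
\begin{gathered}
|\fc_1|\le Cn^{-2+3\delta}(1+\omega_e^3),\qquad
|\fc_2-n^{-1}|\le Cn^{-2+2\delta}(1+\omega_e^2),\qquad |\fc_3|\le Cn^{-3/2},\\
|\fc_j|\le C_j\E|x_e|^j\le C_jn^{-2}\ell_e^{\,j-4}\quad(j\ge4).
\end{gathered}
\end{equation}

From now on, $M$ is fixed. For $t\in[0,1]$ define
\[
\Lambda_t=\Lambda+(1-t)\cS[M],\qquad V_t=\im\Lambda_t,\qquad
\eta(t)=(1-t)\rho+t\eta_*,\qquad R(t)=\frac{\rho}{\eta(t)}.
\]
Then $V_t\ge\eta(t)$, and
\begin{equation}\label{flow}
y_\al\le-\eta'(t),\qquad \frac1{n\eta(t)^2}\le\frac{R}{\cN},\qquad
1\le R\le Cn,\qquad\int_0^1t^{-1/2}R\,\dd t\le C\log n .
\end{equation}
We regard
\[
G=(H(x)-\Lambda_t)^{-1},\qquad
L=\im\big[\tr\log(\Lambda_t-H(x))-\tr\log\Lambda_0-tnm_1m_2\big]
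\]
as functions of $(t,x)\in[0,1]\times\R^{p\times n}$. At $(0,0)$ they equal $M$ and $0$. At
$(1,X)$ they equal $G(\Lambda)$ and $L(\Lambda)$.

Put $g_\al=\av{G-M}_\al$, $G^o=P_1GP_2+P_2GP_1$, and
$\cL=\partial_t+\frac1{2n}\sum_e\partial_e^2$. We have $\partial_tG=-G\cS[M]G$ and
$\partial_eG=-G\Delta_eG$, where $\Delta_e=\be_i\be_\mu^*+\be_\mu\be_i^*$. Moreover
$\sum_e\Delta_eG\Delta_e=n\cS[G]+G^o$. Hence
\begin{equation}\label{gen}
\cL G=G(g_2P_1+g_1P_2)G+\frac1nGG^oG,\qquad
\cL L=-\im\Big[ng_1g_2+\frac1n\sum_{i,\mu}G_{i\mu}^2\Big].
\end{equation}

\subsection{A continuity lemma}

\begin{lemma}\label{lem:boot}
Let $(f_\gamma)$ be at most $n^3$ smooth functions of $(t,x)$, with values in $\C$ or
$\C^2$, that vanish at $(0,0)$. Let $\cD=\{(t,x):\max_\gamma|f_\gamma|\le1\}$. Suppose that
on $\cD$ each $f=f_\gamma$ satisfies $|\partial_tf|\le n^C$ and, for each fixed $j\ge1$,
\begin{equation}\tag{a}
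\ell_e^{\,j}|\partial_e^jf|\le C_jn^{-\delta j}.
\end{equation}
Suppose also that, uniformly in $t\in(0,1]$, the following hold with high probability at
the point $(t,\sqrt tX)$, provided this point lies in $\cD$:
\begin{gather}
\sum_e(\E x_e^{2j})\,|\partial_e^jf|^2\le C_jn^{-\delta}R,\qquad
\sum_e\big|\fc_j(e)-n^{-1}\mathbf 1(j=2)\big|\,|\partial_e^jf|\le C_jn^{-\delta}R,\tag{b}\\
\re\av{f,\cL f}\le Cn^{-\delta}R\,|f|.\tag{c}
\end{gather}
Then $(1,X)\in\cD$ with high probability.
\end{lemma}

\begin{proof}
Fix $D>0$. Choose an integer $l$ with $\delta l\ge D+3$, put $\xi=\delta/(2l+2)$, and
choose an integer $q>l$ with $2q\xi\ge D+3$. Let $\vartheta$ be smooth and nondecreasing,
equal to the identity on $[0,\frac12]$ and constant on $[1,\infty)$. Put
\[
\Phi=\sum_\gamma|f_\gamma|^{2q},\qquad F=\vartheta(\Phi).
\]
Write $F=\Theta((f_\gamma)_\gamma)$, and let $\nabla_\gamma$ be the real derivative in the
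variable $f_\gamma$. All derivatives of $\Theta$ vanish unless $\Phi<1$. In that case
$(t,x)\in\cD$ and $\Phi\le2F$. Distinguishing whether $|f_\gamma|\ge n^{-\xi}$, we get
$\sum_\gamma|f_\gamma|^{2q-k}\le n^{k\xi}(\Phi+n^{-D})$ for $k\le l+1$. Consequently,
\begin{equation}\label{theta}
\sum_{\gamma_1,\dots,\gamma_k}\|\nabla_{\gamma_1}\cdots\nabla_{\gamma_k}\Theta\|
\le Cn^{\delta/2}(F+n^{-D}),\qquad1\le k\le l+1 .
\end{equation}
By the chain rule, $\partial_e^jF$ is a sum of bounded multiples of the terms
\begin{equation}\label{chain}
\nabla_{\gamma_1}\cdots\nabla_{\gamma_k}\Theta\,
[\partial_e^{j_1}f_{\gamma_1},\dots,\partial_e^{j_k}f_{\gamma_k}],
\qquad j_1+\dots+j_k=j .
\end{equation}
So (a) gives $\ell_e^{\,j}|\partial_e^jF|\le Cn^{\delta/2-\delta j}$ for $j\le l+1$, at
\emph{every} point $(t,x)$.

The cumulant expansion \cite[Proposition 3.1]{LP} states that
\[
\E\,xh(x)=\sum_{j=1}^l\frac{\fc_j}{(j-1)!}\E h^{(j-1)}(x)
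+O\big(\E|x|^{l+1}\sup|h^{(l)}|\big).
\]
Applying it to each entry, and using the last bound for the remainder, we get
\[
\frac{\dd}{\dd t}\E F(t,\sqrt tX)=\E\Big[\partial_tF+\sum_e\sum_{j=1}^l
\frac{t^{j/2-1}\fc_j(e)}{2(j-1)!}\,\partial_e^jF\Big]+O(n^{-D}).
\]
The expression in brackets is at most $t^{-1/2}n^C$ in modulus. So the event on which
(b) or (c) fails contributes $O(t^{-1/2}n^{-D})$. Outside that event, we insert
\eqref{chain}.

For the terms with $k\ge2$, we use
\[
|\fc_j(e)|\le C\ell_e^{\,j-j_1-j_2}(\E x_e^{2j_1})^{1/2}(\E x_e^{2j_2})^{1/2}.
\]
We bound the first two factors in \eqref{chain} by the Cauchy--Schwarz inequality in $e$
and the first part of (b). We bound the other factors by (a). By \eqref{theta}, these
terms contribute at most $Cn^{-\delta/2}R\,(F+n^{-D})$.

By the second part of (b), the terms with $k=1$, together with $\partial_tF$, equal
\[
2q\,\vartheta'(\Phi)\sum_\gamma|f_\gamma|^{2q-2}
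\re\big\langle f_\gamma,\ \cL f_\gamma+O(t^{-1/2}n^{-\delta}R)\big\rangle .
\]
Since $\vartheta'\ge0$, (c) bounds this from above by
$Ct^{-1/2}n^{-\delta/2}R\,(F+n^{-D})$.

Gronwall's inequality and \eqref{flow} now give $\E F(1,X)\le Cn^{-D}$. Since
$F\ge\frac12$ outside $\cD$, the lemma follows.
\end{proof}

The next lemma reduces (b) to a Hilbert--Schmidt bound. We consider two kinds of function.
For $f=\tr T(G-M)$, with $T=T(t)$ real symmetric, put $\Gamma=GTG$. For $f=cL$, with $c$ a
real constant, put $\Gamma=c\im G$. In both cases let $\Upsilon=n^{-1/2}\|\Gamma\|_\HS$.

\begin{lemma}\label{lem:der}
Suppose that at the point $(t,x)$ we have
\begin{equation}\label{apriori}
|G_{ab}|\le2\sqrt{\omega_a\omega_b}\quad\text{for all }a,b,\qquad\|G\|_\HS^2\le4nR .
\end{equation}
Then the two sums in {\rm(b)} are at most $C_j\Upsilon^2$ and
$C_jn^{3\delta}\Upsilon\sqrt R$ respectively. In particular, {\rm(b)} holds if
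$\Upsilon\le C\sqrt R/K$. If moreover $|\Gamma_{ab}|\le\Gamma_0\sqrt{\omega_a\omega_b}$ for
all $a,b$, then $|\partial_e^jf|\le C_j\Gamma_0\,\omega_e^j$.
\end{lemma}

\begin{proof}
For the first kind of function,
$\partial_e^jf=(-1)^jj!\tr[\Gamma\Delta_e(G\Delta_e)^{j-1}]$. For the second kind,
$\partial_e^jf=c(-1)^{j-1}(j-1)!\im\tr(G\Delta_e)^j$, and we expand the imaginary part as a
telescoping sum. In both cases $\partial_e^jf$ is a sum of $O(1)$ monomials. Each is a
bounded multiple of one entry of $\Gamma$ times $j-1$ entries of $G$ or $\bar G$, and each
of the indices $i,\mu$ occurs in it exactly $j$ times. This proves the last claim.

If $j$ is odd, some entry in each monomial is off-diagonal. Put
$h_e=\omega_\mu|\Gamma_{ii}|+\omega_i|\Gamma_{\mu\mu}|+\omega_e|\Gamma_{i\mu}|$. Then
\[
|\partial_ef|\le2|\Gamma_{i\mu}|,\qquad
|\partial_e^jf|\le C_j\omega_e^{j-2}h_e\ \ (j\ge2),\qquad
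|\partial_e^3f|\le C\big(\omega_e^2|\Gamma_{i\mu}|+|G_{i\mu}|h_e\big).
\]
By \eqref{weights}, $\sum_eh_e^2\le Cn^2\Upsilon^2$. The first sum in (b) is at most
$Cn^{-1}\sum_e|\Gamma_{i\mu}|^2$ for $j=1$. For $j\ge2$ it is at most
$C_jn^{-2}\sum_e(\ell_e\omega_e)^{2j-4}h_e^2$. Both are $O(\Upsilon^2)$.

For the second sum we use \eqref{cumulants}, $\sum_e\omega_e^4\le n^2$ and the
Cauchy--Schwarz inequality. For $j\ne3$, it is at most
\[
C_jn^{-2+3\delta}\sum_e\big(|\Gamma_{i\mu}|+(1+\omega_e^2)h_e\big)\le C_jn^{3\delta}\Upsilon .
\]
For $j=3$, it is at most
\[
Cn^{-3/2}\big(n\|\Gamma\|_\HS+\|G\|_\HS\,n\Upsilon\big)\le C\Upsilon\sqrt R .\qedhere
\]
\end{proof}

\subsection{Proof of Proposition \ref{prop:local}}
We write $\eta=\eta(t)$. For all functions used below, the bound $|\partial_tf|\le n^C$ on
$\cD$ follows from \eqref{ward} and $\|\cS[M]\|\le C/\rho\le Cn\eta$.

\begin{proof}[Proof of (i)]
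We apply Lemma \ref{lem:boot} to the functions
\begin{equation}\label{family}
f_{ab}=\frac{(G-M)_{ab}}{\sqrt{\omega_a\omega_b}},\qquad
f_{\rm av}=\frac{n\eta}{K}(g_1,g_2),\qquad f_L=\frac LK .
\end{equation}
On $\cD$ we have $|G_{ab}|\le2\sqrt{\omega_a\omega_b}$ and
$|g_\al|\le K/(n\eta)\le\rho$. By \eqref{ward},
\[
\eta\|G\be_a\|^2\le\im G_{aa}\le2\omega_a,\qquad
\|G\|_\HS^2\le\frac{\tr\im G}\eta\le4nR .
\]
So \eqref{apriori} holds.

\emph{Conditions {\rm(a)} and {\rm(b)}.} For $f_{ab}$, the matrix $\Gamma$ is the symmetric
part of $G\be_a(G\be_b)^{\mathsf T}/\sqrt{\omega_a\omega_b}$. Thus we can take
$\Gamma_0=4$, and $\Upsilon^2\le4/(n\eta^2)\le4R/\cN$. For the components of $f_{\rm av}$
we have $\Gamma=K^{-1}\eta GP_\al G$, and for $f_L$ we have $\Gamma=K^{-1}\im G$. Since
$\eta\|G\|\le1$, in both cases we can take $\Gamma_0=2/K$, and $\Upsilon\le2\sqrt R/K$.
Lemma \ref{lem:der} gives (a) and (b).

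\emph{Condition {\rm(c)}.} For $f=\tr T(G-M)$, the term $GG^oG/n$ in \eqref{gen} contributes
\begin{equation}\label{offdiag}
n^{-1}|\tr\Gamma G^o|\le2\Upsilon\sqrt R\le CR/K .
\end{equation}
The other term of $\cL G$ contributes at most $2\max_\al|g_\al|/\eta\le2KR/\cN$ to
$\cL f_{ab}$. Next, \eqref{gen} gives $|\cL f_L|\le KR/\cN+4R/K$. It remains to treat
$f=f_{\rm av}$, for which
\[
(\cL f)_\al=\frac{\eta'}{\eta}f_\al+\sum_\beta\av{GP_\beta G}_\al\,f_{\bar\beta}+O(R/K).
\]
The modulus of $\av{GP_\beta G}_\al$ is at most
$Q_{\al\beta}=n^{-1}\|P_\al GP_\beta\|_\HS^2$. The matrix $Q$ is symmetric with nonnegative
entries, so its norm is at most its largest row sum. By \eqref{ward} and \eqref{flow},
\[
\sum_\beta Q_{\al\beta}\le\frac{y_\al+|g_\al|}{\eta}
\le-\frac{\eta'}{\eta}+\frac{KR}{\cN}.
\]
The two terms $\eta'/\eta$ cancel, and $\re\av{f,\cL f}\le C(K/\cN+1/K)R|f|$. This proves
(c).

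Lemma \ref{lem:boot} shows that, for the truncated matrix, $|g_\al|\le K/(n\eta_*)$ and
$|L|\le K$ with high probability. The number of truncated entries is a sum of independent
Bernoulli variables with total mean at most
$Cn^{-2+4\delta}\sum_e\omega_e^4\le Cn^{4\delta}$. So it is at most $K$ with high
probability. Restoring these entries changes $H$, and hence $G$, by a matrix of rank at most
$2K$. Since $\|G\|\le1/\eta_*$, this changes $g_\al$ by at most $4K/(n\eta_*)$. By
\eqref{arg} and interlacing, it changes $L$ by at most $2\pi K$. As
$1/(n\eta_*)=\rho/\cN$ and $\delta$ is arbitrarily small, (i) follows.
\end{proof}

\begin{proof}[Proof of (ii)]
Let $\mathcal U$ consist of the two given vectors, which we may assume nonzero, and the
standard basis. Put $W_\bu=(\im M_{\bu\bu})^{1/2}$ and
$\psi=K(\cN^{-1/2}+\phi/\rho)\le1$. Add to \eqref{family} the functions
\[
f=\frac{(G-M)_{\bu\bv}}{\psi W_\bu W_\bv},\qquad\bu,\bv\in\mathcal U .
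\]
The estimates for \eqref{family} remain valid on the new, smaller set $\cD$. On this set,
$\eta\|G\bu\|^2\le2W_\bu^2$. Since $\|M\bu\|\le W_\bu/\sqrt\rho$ and
$W_{\be_a}\le1/\sqrt\rho$, we also have $|G_{\bu a}|\le2W_\bu/\sqrt\rho$ and
$|G_{ab}|\le2/\rho$.

Therefore $\phi^j|\partial_e^jf|\le C_j\psi^{-1}(\phi/\rho)^j\le C_jK^{-j}$, which is (a).
Next, $\Upsilon^2\le4/(n\eta^2\psi^2)\le4R/K^2$, which gives (b). Finally, \eqref{gen} and
\eqref{offdiag} give
\[
|\cL f|\le\frac{2KR}{\psi\cN}+\frac{CR}K\le\frac{CR}K,
\]
which is (c). Lemma \ref{lem:boot} proves (ii), since $\delta$ is arbitrarily small.
\end{proof}

\begin{proof}[Proof of (iii)]
We first show that, at the point $(t,\sqrt tX)$ and uniformly in $t\in(0,1]$,
\begin{equation}\label{imG}
n^{-1}\|\im G\|_\HS^2\prec n^{-\e}R .
\end{equation}
For $|\zeta|<1$, put $\Lambda'=t^{-1/2}(\Lambda_t+\zeta V_t)\in\mathbb L$, and
\[
G_t(\zeta)=t^{-1/2}G(\Lambda')=(\sqrt tH-\Lambda_t-\zeta V_t)^{-1},\qquad
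M_t(\zeta)=t^{-1/2}M(\Lambda').
\]
Then $-M_t(\zeta)^{-1}=\Lambda_t+\zeta V_t+t\cS[M_t(\zeta)]$, and so $M_t(0)=M$ by
uniqueness. For $|\zeta|\le\frac12$, Harnack's inequality gives
$\im\av{M_t(\zeta)}_\al\sim y_\al$. We apply (i) to $\Lambda'$ with
$\eta'_\al=\frac12t^{-1/2}(\eta_\al+(1-t)y_{\bar\al})$. Its parameters satisfy
$\rho'_\al\sim t^{-1/2}\rho$ and $\cN'\ge c\cN/t$. Hence
\[
|\av{G_t(\zeta)-M_t(\zeta)}_\al|\prec\rho/\cN .
\]
The left side is always at most $Cn\rho/\cN$. So we may take moments and integrate over
$|\zeta|=\frac12$. By Cauchy's formula,
\begin{equation}\label{cauchy}
\big|\av{GV_tG}_\al-\dot m_\al(t)\big|\prec\rho/\cN,\qquad
\dot m_\al(t):=\partial_\zeta\av{M_t(\zeta)}_\al\big|_{\zeta=0}.
\end{equation}

Put $b_\al=\av{M^2}_\al$, so that $|b_\al|\le1$. Differentiating the equation for $M_t$
gives $\dot m_\al(t)=\av{M^2V_t}_\al+tb_\al\dot m_{\bar\al}(t)$. Since
$V_t=V_0-t\cS[\im M]$, the differences $r_\al(t)=y_\al-\dot m_\al(t)$ satisfy
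\[
r_\al(t)=y_\al-\av{M^2V_0}_\al+tb_\al r_{\bar\al}(t).
\]
Subtracting the same equation at $t=1$, we get
\[
\|r(t)-r(1)\|_\infty\le t\|r(t)-r(1)\|_\infty+(1-t)\|r(1)\|_\infty .
\]
Thus $\|r(t)\|_\infty\le2\|r(1)\|_\infty\le2n^{-\e}\rho$.

By \eqref{ward}, $2(\im G)V_t(\im G)=\im G-\re(GV_tG)$. Together with \eqref{cauchy} and the
preceding estimate at $\zeta=0$, this gives
\[
2\eta\,\av{(\im G)^2}_\al\prec|r_\al(t)|+\rho/\cN\le3n^{-\e}\rho ,
\]
which proves \eqref{imG}.

Now take $\delta=\e/100$ and add $f=n^\delta L$ to \eqref{family}. On $\cD$, Lemma
\ref{lem:der} gives
$\phi^j|\partial_e^jf|\le C_jn^\delta(\phi\omega_e)^j\le C_jn^{\delta-\e j/2}$, which is (a).
By \eqref{imG}, with high probability $\Upsilon\le n^{\delta-\e/4}\sqrt R$, which gives (b).
On the same event, \eqref{gen} gives
\[
|\cL f|\le n^\delta\Big(\frac{K^2R}{\cN}+\frac2n\|G\|_\HS\|\im G\|_\HS\Big)\le n^{-\delta}R,
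\]
which is (c). Lemma \ref{lem:boot} yields $|L(\Lambda)|\le n^{-\delta}$ with high
probability.
\end{proof}

\section{Rigidity of eigenvalues}\label{sec:rigid}

\begin{proof}[Proof of Theorem \ref{thm:count}]
Fix $\e\in(0,1)$ and $E>0$, and put $D=E\Sigma^{-1}$. For $\lambda,\eta>0$ take
\[
V=\lambda P_1+\lambda^{-1}P_2,\qquad\Lambda=D+\ii\eta V,\qquad
(\eta_1,\eta_2)=(\lambda\eta,\eta/\lambda).
\]
Put $\cN_\al=n\eta_\al\rho_\al=n\eta^2+n\eta_\al y_\al$. We choose $\lambda$ and $\eta$ so
that $\cN_1$ and $\cN_2$ are both close to $n^\e$.

By \eqref{ybound}, $y_\al\le C_D$ for a constant $C_D$ that depends on $D$ but not on
$\lambda$ or $\eta$. The sum $\cN_1+\cN_2=2n\eta^2+\eta\im\tr VM$ is continuous in
$(\lambda,\eta)$, and increases strictly from $0$ to $\infty$ with $\eta$. So it equals
$2n^\e$ at a unique $\eta(\lambda)\le1$, which is continuous in $\lambda$. At this value,
\[
-nC_D/\lambda\le\cN_1-\cN_2\le nC_D\lambda .
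\]
By the intermediate value theorem, some $\lambda$ gives $|\cN_1-\cN_2|\le1$. Then
$\cN\ge n^\e/2$.

Integrate \eqref{step} against $\hat\nu_{D,V}$ and $\nu_{D,V}$. By \eqref{arg}, Lemma
\ref{lem:inertia} and Proposition \ref{prop:local}(i),
\[
\pi|N(E)-N_c(E)|\le|L(\Lambda)|+C\sum_\al n\eta_\al\big(|\av{G-M}_\al|+y_\al\big)\prec n^\e .
\]
This is uniform in $E>0$, and it extends to $E=0$ by right continuity. By Lemma
\ref{lem:inertia}, $N_c$ is continuous on $[0,\infty)$. Choose $O(n)$ points, including $0$,
that divide $[0,\infty)$ into intervals on each of which $N_c$ varies by at most $1$. A union
bound and monotonicity give the estimate for the supremum over $E\ge0$. Negative $E$ follow
by symmetry. Since $\e$ is arbitrary, the theorem follows.
\end{proof}

Theorems \ref{thm:rigid} and \ref{thm:spike} both follow from the next comparison.

\begin{proposition}\label{prop:levy}
Let $\|A\|,\|B\|\le1$, let $X$ have support $\phi$, and let $E+\ii\eta\in\mathbf S_\e$. With
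high probability,
\[
N(E+\eta)<N_c(E-\eta)+\tfrac12,\qquad N(E-\eta)>N_c(E+\eta)-\tfrac12 .
\]
\end{proposition}

\begin{proof}
Let $I=(E-\eta,E+\eta]$. If $\nu(I)\ge n^{\e/8}$, both inequalities follow from Theorem
\ref{thm:count}. So assume $\nu(I)<n^{\e/8}$. Put $\eta'=n^{-\e/8}\eta$ and $w=E+\ii\eta'$. We
use $\Lambda=w\Sigma^{-1}$ with $\eta_1=\eta_2=\eta'$. Then $\cN=n\eta'\varrho(w)$, and
\eqref{pick} gives $\cN\ge n^{3\e/4}$ and $\phi^2\Omega\le n^{-3\e/4}$.

The function $m_\al$ is the Stieltjes transform of a measure $\nu_\al$. Since
$\Sigma^{-1}\ge P_\al$, we have $n\nu_\al\le\nu$. Also $\dot m_\al=\eta'm_\al'(w)$. Splitting
the following integral into $I$ and its complement, we get
\[
|y_\al-\dot m_\al|\le\int\frac{2\eta'^2}{|x-w|^3}\,\nu_\al(\dd x)
\le\frac{2\nu(I)}{n\eta'}+\frac{2\eta'}{\eta}\,y_\al\le4n^{-\e/8}\rho_\al .
\]
Proposition \ref{prop:local}(iii) applies with $\e/10$, so $|L(\Lambda)|\le n^{-\e/1000}$ with
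high probability. On the other hand, integrating by parts in \eqref{arg} gives
\[
L(\Lambda)=\int_\R\frac{\eta'\,(N(x)-N_c(x))}{(x-E)^2+\eta'^2}\,\dd x .
\]
By Theorem \ref{thm:count}, the integral over $\R\setminus I$ is $\prec n^{-\e/8}$. Hence a
weighted average of $N-N_c$ over $I$ is $o(1)$ with high probability. For $x\in I$,
\[
N(E+\eta)-N_c(E-\eta)\le N(x)-N_c(x)\le N(E-\eta)-N_c(E+\eta),
\]
and the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rigid}]
By \eqref{pick}, the points $\gamma_i+\frac\eta2+\ii\frac\eta2$ and
$\gamma_i-\frac{3\eta}4+\ii\frac\eta4$ lie in $\mathbf S_{\e/2}$. Proposition \ref{prop:levy}
gives, with high probability,
\[
N(\gamma_i+\eta)<N_c(\gamma_i)+\tfrac12\le i,\qquad
N(\gamma_i-\eta)>N_c(\gamma_i-\eta/2)-\tfrac12\ge i-1 .
\]
Since $N$ is integer valued, $\gamma_i-\eta<s_i\le\gamma_i+\eta$. For the last assertion, note
that $\varrho\ge\eta$ and $\Omega\le\eta^{-2}$, so $E+\ii n^\e\phi\in\mathbf S_\e$ for every $E$.
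\end{proof}

\section{Outlier eigenvalues}\label{sec:outlier}

In this appendix we prove Theorem \ref{thm:spike}. The letters $a,b,h,\delta$ have new meanings
here.

We use the following known facts about the unspiked model; see \cite[Lemmas 2.6 and 3.4]{Yang}
and \cite[Section S.3.1]{DY}. Under Assumption \ref{ass:reg}, $\lambda_+\sim1$, and $m_{\al c}$
is the Stieltjes transform of a measure on $[0,\lambda_+]$ of mass of order one. These two
measures and $\rho_c$ have densities comparable to $\sqrt{\lambda_+-x}$ on a fixed
neighbourhood to the left of $\lambda_+$. Consequently, for $z>\lambda_+$,
\begin{equation}\label{ubounds}
u_\al(z)\sim\frac1z,\qquad-u_\al'(z)\sim\frac1{z^2\beta(z)},\qquad
\beta(z):=\Big(1-\frac{\lambda_+}z\Big)^{1/2}.
\end{equation}
In these variables, \eqref{dyson0} reads $u=\mathcal T(u)$, where
\[
\mathcal T(u)=\frac1{nz}\big(\tr A(1-u_2A)^{-1},\ \tr B(1-u_1B)^{-1}\big).
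\]
The Jacobian $J$ of $\mathcal T$ at $u(z)$ has zero diagonal, and $J_{12}\sim J_{21}\sim1/z$.
Differentiating in $z$ gives $(1-J)u'=-u/z$. Comparing with \eqref{ubounds}, we get
\begin{equation}\label{stab}
1-J_{12}J_{21}\sim\beta(z).
\end{equation}

Fix $i$ and drop it from $\theta_i,\kappa_i,\chi_i,d_i,\mathcal E_i$. We shall choose a small
constant $c_1$, then a large constant $C_1$, then a large constant $C_2$, and finally the
constant $c$ of the theorem. Put
\[
h=C_2\mathcal E\le\tfrac14,\qquad\beta=(\kappa+h)^{1/2},\qquad\delta=h/\beta\le\beta .
\]
If $\kappa\ge h$, then $\beta\le2\sqrt\kappa$. If $\kappa<h$, then $\beta\le2\sqrt h$ and
$\chi\le2$. In either case, for $C_2$ large,
\begin{equation}\label{deltabig}
\delta^2\beta\ge C_1\chi^2d,\qquad\delta\ge\chi\varphi .
\end{equation}

\medskip
\noindent\textbf{Step 1: Two comparison models.}
Define model $(+)$ by resetting the $(i-1)\wedge k$ spikes with the largest locations to their
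original values. Each reset changes $YY^*$ or $Y^*Y$ by a matrix of rank one. So
$\wt\lambda_i\le\lambda_1^+$ by interlacing.

If $\kappa\ge4h$, then $i\le k$, and we also define model $(-)$. We lower the $i$ spikes with the
largest locations until their location is $\theta$, and we reset all the others. The eigenvalues
are monotone in $A$ and in $B$, so $\wt\lambda_i\ge\lambda_i^-$.

Consider the intervals $\mathcal J^\pm=\{E>0:\pm(E^2/\theta-1)\in[h,2h]\}$. Let
$E\in\mathcal J^\pm$ and $z=E^2$. Then $z>\lambda_+$ and $\beta(z)\sim\beta$. By
\eqref{ubounds}, $\pm\log(u_\al(\theta)/u_\al(z))\gtrsim\delta$. Hence each spike $\sigma$ of
$A^\pm$ satisfies
\begin{equation}\label{away}
\sigma\le C\theta,\qquad\pm(1-\sigma u_2(z))\gtrsim\delta .
\end{equation}
Every other eigenvalue of $A^\pm$, and every eigenvalue of $A$, satisfies
$1-\sigma u_2(z)\ge\tau$. The same holds for $B^\pm$ and $B$, with $u_1$ in place of $u_2$.

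\medskip
\noindent\textbf{Step 2: The intervals $\mathcal J^\pm$ lie in gaps.}
Put $a=\theta$ if $r\ge1$ and $a=1$ otherwise. Define $b$ from $s$ in the same way. Then
$\|A^\pm\|\le Ca$, $\|B^\pm\|\le Cb$ and $ab\le C\theta\chi^2$. Equip $\R^2$ with the norm
$\max\{b|u_1|,a|u_2|\}$. In the induced operator norm, $\|J\|\le C$. Since
$(1-J)^{-1}=(1+J)/(1-J_{12}J_{21})$, \eqref{stab} gives $\|(1-J)^{-1}\|\le C/\beta$.

Let $\mathcal T^\pm$ be the map $\mathcal T$ for model $(\pm)$, and let $\mathcal B$ be the closed
ball of radius $c_1\delta$ around $u(z)$. For small $c_1$, the bounds on $1-\sigma u_\al$ from Step
1 persist on $\mathcal B$, up to a factor $2$. At most $k\le dn$ terms of the traces have changed.
So on $\mathcal B$,
\[
\|\mathcal T^\pm-\mathcal T\|\le\frac{C\chi^2d}{\delta},\qquad
\|\nabla\mathcal T^\pm-J\|\le Cc_1\delta+\frac{C\chi^2d}{\delta^2}
\le C\Big(c_1+\frac1{C_1}\Big)\beta ,
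\]
where we used \eqref{deltabig}. The map $u\mapsto u-(1-J)^{-1}(u-\mathcal T^\pm(u))$ therefore has
Lipschitz constant at most $\frac12$ on $\mathcal B$. It moves the centre by at most
$C\delta/C_1\le c_1\delta/2$. So it has a fixed point $u^\pm\in\mathcal B$. The Jacobian $J^\pm$ of
$\mathcal T^\pm$ at $u^\pm$ satisfies $1-J^\pm_{12}J^\pm_{21}\sim\beta$.

Thus $m_\al=-Eu^\pm_\al$ is a real solution of \eqref{dyson0} for model $(\pm)$ at $w=E$. Let $M$ be
the corresponding real solution of \eqref{dyson}, and write $\Sigma_\pm=A^\pm\oplus B^\pm$. We have
$\av{M^2}_\al=J^\pm_{\al\bar\al}$. By the implicit function theorem the solution extends
holomorphically to a neighbourhood of $E$, and
\begin{equation}\label{mprime}
m_\al'(E)=\frac{\av{\Sigma_\pm^{-1}M^2}_\al+\av{M^2}_\al\av{\Sigma_\pm^{-1}M^2}_{\bar\al}}
{1-J^\pm_{12}J^\pm_{21}}\gtrsim\frac1{\theta\beta}.
\end{equation}
Here we used that $\gtrsim n$ unchanged eigenvalues in each block exceed $\tau$, which holds because
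$d$ is small. Since $m_\al'(E)>0$, the extension takes values in $\C_+^2$ for $w\in\C_+$ near $E$.
By uniqueness, it is the solution that defines $\nu^\pm$.

Hence $\mathcal J^\pm$ does not meet the support of $\nu^\pm$. By \eqref{arg},
$N_c^\pm(E)=\pi^{-1}\im\mathcal F((E+\ii0)\Sigma_\pm^{-1})$ is the number of negative eigenvalues of
$E\Sigma_\pm^{-1}+\cS[M]$. These eigenvalues are $E(1-\sigma u^\pm_\al)/\sigma$. So \eqref{away}
gives
\begin{equation}\label{counts}
N_c^+=0\ \text{ on }\mathcal J^+,\qquad N_c^-=i\ \text{ on }\mathcal J^- .
\end{equation}

\medskip
\noindent\textbf{Step 3: The gaps are wide enough.}
Let $E$ be the midpoint of $\mathcal J^\pm$, let $4\eta\sim h\sqrt\theta$ be its length, and put
$w=E+\ii\eta$. We check that $w$ belongs to $\mathbf S_{\e'}$ for model $(\pm)$, for some fixed
$\e'>0$, once $A^\pm$ and $B^\pm$ have been divided by their norms. This rescaling leaves $\Omega$
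unchanged, and turns $n\eta\varrho$ into
\[
\cN=\frac{n\eta^2}{\|A^\pm\|\|B^\pm\|}
+n\eta\min\Big\{\frac{\im m_1(w)}{\|A^\pm\|},\frac{\im m_2(w)}{\|B^\pm\|}\Big\}.
\]
If $\theta>2\lambda_+$, then $\beta\sim1$ and the first term is $\gtrsim nh^2/\chi^2$. Suppose
$\theta\le2\lambda_+$. Since $\nu_\al^\pm$ has no mass within $2\eta$ of $E$, we have
$\im m_\al(w)\ge\frac12\eta\,m_\al'(E)$. By \eqref{mprime}, the second term is then
$\gtrsim nh^2/\beta$. In both cases, \eqref{deltabig} gives
\[
\cN\gtrsim\frac{n\delta^2\beta}{\chi^2}\ge C_1nd\ge C_1n^\e .
\]

To bound $\Omega$, let $g(w)=w/\sigma+m_\al(w)$ be an eigenvalue of $-M^{-1}$. It is holomorphic on
the disc of radius $2\eta$ around $E$. It is nonreal off the real axis, and has constant sign on the
real diameter. So $g$ or $-g$ omits $(-\infty,0]$, and its square root has positive real part.
Harnack's inequality gives $|g(w)|\ge|g(E)|/9$. By Steps 1 and 2, the eigenvalues of $|M(w)|$ are
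therefore $O(\theta^{1/2}/\delta)$ for the spikes and $O(\theta^{-1/2})$ otherwise. Hence
\[
\Omega\le\frac C\theta\Big(1+\frac{\theta q_a}{\delta}\Big)\Big(1+\frac{\theta q_b}{\delta}\Big)
\le C\Big(1+\frac{q_a+q_b}{\delta}+\frac{\chi^2q_aq_b}{\delta^2}\Big).
\]
By \eqref{deltabig}, $\phi^2\Omega\le C(n^{-2\tau}+n^{-\e})$, as required.

\medskip
\noindent\textbf{Step 4: Conclusion.}
By Proposition \ref{prop:levy} and \eqref{counts}, with high probability $N^+(E+\eta)=0$ in model
$(+)$, and $N^-(E-\eta)\ge i$ in model $(-)$. By Step 1, $\wt\lambda_i\le\theta(1+2h)$. If
$\kappa\ge4h$, we also get $\wt\lambda_i\ge\theta(1-2h)$.

If $\kappa<4h$, we use $\wt\lambda_i\ge\lambda_i$ instead. By Theorem \ref{thm:count} and the
square-root behaviour of $\rho_c$, with high probability
\[
\lambda_i\ge\lambda_+-Cd^{2/3}\ge\theta(1-Ch).
\]
This proves Theorem \ref{thm:spike}. \qed

\section{Eigenvectors}\label{sec:vec}

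\begin{proof}[Proof of Theorem \ref{thm:vec}]
Apply Proposition \ref{prop:local}(ii) with $\Lambda=w\Sigma^{-1}$ and $\eta_1=\eta_2=\eta$, to the
vectors $\Sigma^{-1/2}\bu$ and $\Sigma^{-1/2}\bv$. Since $\cN=n\eta\varrho$ and $\rho\ge\varrho$, part
(i) follows from \eqref{conj}.

Let $\bv\in\R^p$ be a unit vector. The spectral measure $\hat\nu_\bv$ of $\mathcal H$ at $\bv$ is
symmetric. Each $s_i>0$ contributes the mass $\frac12\av{\bv,\boldsymbol\xi_i}^2$ at $\pm s_i$, and the
remaining mass is at $0$. In part (ii), $\gamma_i+\ii\eta\in\mathbf S_{2\e}$ because
$\Omega\le\varrho^{-2}$. So $|s_i-\gamma_i|\le\eta$ with high probability, by Theorem \ref{thm:rigid}.
Together with (i), this gives
\[
\av{\bv,\boldsymbol\xi_i}^2\le4\eta\im\mathcal G_{\bv\bv}(\gamma_i+\ii\eta)
\le8\eta\im\Pi_{\bv\bv}(\gamma_i+\ii\eta).
\]

For (iii), put $\mathcal R=\mathcal G_{\bv\bv}-\Pi_{\bv\bv}$. Use \eqref{step} and the identity
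$\arg(\ii\eta-x)=\frac\pi2+\int_\eta^\infty\re(x-\ii y)^{-1}\,\dd y$ to get
\[
\pi\big|(\hat\nu_\bv-\nu_\bv)((E,\infty))\big|
\le\int_\eta^\infty|\mathcal R(E+\ii y)|\,\dd y
+C\eta\big(|\mathcal R|+\im\Pi_{\bv\bv}\big)(E+\ii\eta).
\]
By (i), the ratio $|\mathcal R|/(\Psi\im\Pi_{\bv\bv})$ is $\prec1$ at each point $w=E+\ii y$ with
$y\ge\eta$. We check that it is also bounded deterministically. We have $y\gtrsim1/n$, because
$|m_1m_2|\le C$ gives $\varrho\le y+C$. Since $|m_\al|\le C/y$ and $\|\mathcal H\|\le Cn$,
\[
|\mathcal R|\le\frac{Cn}{y^2},\qquad\im\Pi_{\bv\bv}\ge\frac{y}{(|w|+C/y)^2},\qquad
\Psi\ge\frac{\phi}{y+C}.
\]
So the ratio is at most $n^C$, and all its moments are $\prec1$. Minkowski's and Markov's inequalities
then give the bound in (iii).

Finally, let $\mathfrak d=\operatorname{dist}(E,\operatorname{supp}\nu)>0$. We have
$\Psi(E+\ii y)\le2\phi/y$ and $\im\Pi_{\bv\bv}(E+\ii y)\le y/(y^2+\mathfrak d^2)$. With
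$\eta=2n^\e\phi$, the bound in (iii) is $O(n^\e\phi/\mathfrak d)$, and $\e$ is arbitrary.
\end{proof}

\end{document}
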